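\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{C_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cv}{\circledast}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\hofibre}{hofibre}

\newtheorem{xxthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Classification in $\C$-equivariant orthogonal calculus]{A short proof of the classification theorem in $\C$-equivariant orthogonal calculus}
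\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yavuz's theorem that, for $p,q\geq 1$, the $(p,q)$-homogeneous functors from $\C$-representations to $\C$-spaces are classified by genuine $\C$-spectra with an action of $O(p,q)$. The Freudenthal suspension theorem reduces the problem to spectrum-valued functors, and these are classified by an explicit evaluation map. The proof assumes no results from orthogonal calculus, uses no Bousfield localisations, and places no boundedness condition on the spectra.
\end{abstract}

\maketitle

\section{Introduction}

A Taylor series is a sum of monomials, and a monomial of given degree is determined by a single number. The orthogonal calculus of Weiss \cite{Wei95} tells a similar story for functors from inner product spaces to pointed spaces, such as $V\mapsto BO(V)$. The monomials are now the $n$-homogeneous functors, and each is determined by a single spectrum with an action of $O(n)$.

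Yavuz \cite{Yav24,Yav25} has developed such a calculus for functors from $\C$-representations to pointed $\C$-spaces. Its degrees are pairs $(p,q)$, corresponding to the representations $\R^{p,q}$ with $p$ trivial summands and $q$ sign summands. The central theorem classifies the $(p,q)$-homogeneous functors. This paper gives a simpler proof of that theorem, starting from the definitions.

\subsection*{Main results and organisation}

Write $(p,q)V=\R^{p,q}\otimes V$, let $O(p,q)$ be the orthogonal group of $\R^{p,q}$, and let $\Theta_F^{p,q}$ be the derivative spectrum of $F$ defined in \cite{Yav25}.

\begin{xxthm}[Yavuz; Theorem \ref{thm:main}]\label{thm A}
Let $p,q\geq1$. For every genuine $\C$-spectrum $\Theta$ with an action of $O(p,q)$, the functor
\[
V\mapsto\Omega^\infty[(S^{(p,q)V}\wedge\Theta)_{hO(p,q)}]
\]
is $(p,q)$-homogeneous. Every $(p,q)$-homogeneous functor $F$ is objectwise weakly equivalent to the functor obtained in this way from $\Theta_F^{p,q}$. The two constructions are inverse equivalences of homotopy categories.
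\end{xxthm}

The proof in \cite{Yav25} follows Weiss and Barnes--Oman \cite{BO13}, and works with space-valued functors throughout. It needs dimension counts for equivariant flag manifolds, the unstable polynomial approximation theorem, a study of functors connected at infinity, and an estimate for commuting $\Omega^\infty$ with homotopy orbits. These are combined by means of several localised model structures and two Quillen equivalences.

We avoid these steps by treating the stable and unstable parts of the problem separately.

\begin{xxthm}[Proposition \ref{prop:model} and Theorem \ref{thm:stable}]\label{thm B}
A spectrum-valued functor is $(p,q)$-homogeneous if and only if it is equivalent to $V\mapsto(S^{(p,q)V}\wedge\Theta)_{hO(p,q)}$ for some $\Theta$.
\end{xxthm}

This needs no connectivity estimates. It follows from one calculation of derivatives, together with the observation that for a module over the functor $V\mapsto S^{(p,q)V}$ every map in the telescope defining $T_{p,q}$ is null.

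\begin{xxthm}[Theorem \ref{thm:deloop}]\label{thm C}
Let $p,q\geq1$, and let $F$ be a $(p,q)$-homogeneous functor with cell replacement $F^c$. Then $T_{p+1,q}T_{p,q+1}\Sigma^\infty F^c$ is $(p,q)$-homogeneous, and
\[
F\simeq\Omega^\infty T_{p+1,q}T_{p,q+1}\Sigma^\infty F^c .
\]
\end{xxthm}

The values of $F$ need not be highly connected. However, the condition $T_{p,q}F\simeq *$ forces every map from a finite complex to $F$ to factor through a functor whose values are, and the Freudenthal theorem applies to that functor.

Sections \ref{sec:cats} and \ref{sec:poly} set up the calculus. Theorems \ref{thm B} and \ref{thm C} are proved in Section \ref{sec:homog}, and together they give the classification. Section \ref{sec:class} checks that the classifying spectrum is the one named in \cite{Yav25}. We do not reconstruct the model structures of that paper.

Several of the ideas have earlier sources. Delooping first and then working stably is Goodwillie's strategy in homotopy calculus \cite[Section 2]{Goo03}. The idea of delooping a reduced functor $F$ by comparison with $\Omega^\infty\Sigma^\infty F$ comes from Arone, Dwyer and Lesh \cite[Section 4]{ADL08}. In the underlying calculus, modules over sphere functors appear in \cite{BO13}, and Day convolution is used by Hendrian \cite{Hen23} and by Anel, Biedermann, Finster and Joyal \cite{ABFJ26}. The last authors also use joins of the unit sphere functor, and deduce the stability of the layers from a general theory of towers of $\infty$-topoi.

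The closest precedent for Theorem \ref{thm B} is the classification of non-equivariant spectrum-valued homogeneous functors by Barnes, K\k{e}dziorek and Taggart \cite{BKT25}. Their method is Morita theory, with Weiss's approximation theorem and his calculation of derivatives as inputs. For general finite groups, Bhattacharya and Hu \cite[Main Theorem 3]{BH24} describe the layers indexed by sums of one-dimensional representations, assuming that the derivative is uniformly bounded below.

\subsection*{Notation and conventions}

Spaces are compactly generated weak Hausdorff. The letter $H$ denotes a subgroup of $\C$, and an \emph{equivalence} of $\C$-spaces is a map inducing weak equivalences on all $H$-fixed points. A map of spaces is \emph{$m$-connected} if every lifting problem against $S^{j-1}\subset D^j$ with $0\leq j\leq m$ can be solved up to homotopy relative to $S^{j-1}$. This is no condition if $m<0$.

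Representations are finite dimensional orthogonal $\C$-representations. We abbreviate $U\otimes V$ to $UV$ and write $S(V)$ for the unit sphere. A \emph{line} $L$ is the trivial representation $\R$ or the sign representation $\R^\delta$, and $\ell$ denotes a unit vector of $L$. The vector $\ell\otimes\ell\in LL$ is $\C$-fixed and independent of the choice of $\ell$. Every representation is a sum of lines.

A \emph{spectrum} is an orthogonal $\C$-spectrum, and an \emph{equivalence} of spectra is an isomorphism on all the genuine homotopy groups $\pi_*^H$. We set $\Omega^\infty Y=\hocolim_k\Omega^{\R^{k,k}}Y(\R^{k,k})$ and $Q=\Omega^\infty\Sigma^\infty$. We use the following standard facts; see \cite[Section III.3]{MM02} and \cite[Section 3.1]{Sch18} for the first two, and \cite[Theorem IX.1.4]{May96} for the third.

\begin{itemize}
\item[(S1)] Mapping cones and homotopy fibres of spectra have long exact sequences of homotopy groups, and these groups commute with wedges and filtered homotopy colimits. For $f:Y\to Z$ with mapping cone $Cf$, the canonical map $Y\to\hofibre(Z\to Cf)$ is an equivalence.
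\item[(S2)] The functors $\Sigma^V$ and $\Omega^V$ preserve and detect equivalences of spectra. A map $Y\to\Omega^VZ$ is an equivalence if and only if its adjoint is. The structure map $S^V\wedge Y\to Y(V\oplus-)$ is an equivalence.
\item[(S3)] (Freudenthal.) Let $B$ be a pointed $\C$-CW complex such that $B$ is $m$-connected and $B^{\C}$ is $n$-connected. Then $B\to QB$ is $2m$-connected, and $B^{\C}\to(QB)^{\C}$ is $\min\{2n,m\}$-connected.
\end{itemize}

\section{Equivariant functor categories}\label{sec:cats}

The basic operations of orthogonal calculus are given by mapping out of spheres. We recall their equivariant versions from \cite{Yav25}, and describe how the spheres change when a line is added to the indexing representation.

\subsection{Input functors and spectral functors}

Let $\LL(V,W)$ be the space of all linear isometric embeddings $V\to W$, with $\C$ acting by conjugation. The representations form an enriched category with morphism spaces $\LL(V,W)_+$.

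\begin{definition}
An \emph{input functor} is an enriched functor from this category to pointed $\C$-spaces. A \emph{spectral functor} is an enriched functor from it to spectra. Maps are equivariant natural transformations, and \emph{equivalences} are defined objectwise.
\end{definition}

Smash products, mapping cones, homotopy fibres, $\Sigma^\infty$ and $\Omega^\infty$ are also applied objectwise. Three families of input functors will be used:
\[
J_V(W)=\LL(V,W)_+,\qquad A_U(W)=S(UW)_+,\qquad S_U(W)=S^{UW}.
\]
For an input functor $K$ and a functor $X$ of either kind, put
\[
[K,X](V)=\Nat(K,X(V\oplus-)).
\]
Here $\Nat$ is the space of all natural transformations, with the conjugation action, formed levelwise if $X$ is spectral. The left adjoint of $[K,-]$ is the Day convolution $K\cv-$ for the direct sum. This product is symmetric monoidal, its unit is the constant functor $J_0=S^0$, and $J_V\cv J_W\cong J_{V\oplus W}$. In particular, there are natural isomorphisms
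\begin{equation}\label{eq:swap}
[K,[K',X]]\cong[K\cv K',X]\cong[K',[K,X]].
\end{equation}

Let $\gamma_U(V,W)$ be the vector bundle over $\LL(V,W)$ with fibre $U\otimes f(V)^\perp$ at $f$. Write $S\gamma_U(V,W)$ for its sphere bundle and $\JJ_U(V,W)$ for its Thom space. Forgetting the action, $(J_V\cv K)(W)$ is the bundle over $\LL(V,W)$ with fibre $K(f(V)^\perp)$, with its section of basepoints collapsed. The canonical equivariant maps therefore give isomorphisms
\begin{gather}
J_V\cv A_U\cong S\gamma_U(V,-)_+,\qquad J_V\cv S_U\cong\JJ_U(V,-),\label{eq:jets}\\
J_V\cv K(V\oplus-)\cong J_V\wedge K.\label{eq:shift}
\end{gather}

\begin{definition}
A \emph{cell of type $(H,d,V)$} is a copy of $(\C/H\times D^d)_+\wedge J_V$, attached along $(\C/H\times S^{d-1})_+\wedge J_V$. A \emph{cell functor} is an input functor built from $*$ by attaching cells. An input functor is \emph{finite} if it is homotopy equivalent to a cell functor with finitely many cells.
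\end{definition}

The small object argument gives each input functor $F$ a natural equivalence $F^c\to F$ from a cell functor. By compactness, a cell functor is the filtered homotopy colimit of its finite subcomplexes. The convolution of cells of types $(H,d,V)$ and $(H',d',V')$ consists of cells of type $(H\cap H',d+d',V\oplus V')$, so $\cv$ preserves finiteness.

If $K$ is finite, then $[K,-]$ is built by finitely many homotopy pullbacks from the operations $X\mapsto\Map(B,X(V\oplus-))$, where $B$ is a finite pointed $\C$-CW complex. Hence $[K,-]$ is \emph{exact}, by which we mean the following: it preserves equivalences, and it commutes up to natural equivalence with homotopy fibres, filtered homotopy colimits and $\Omega^\infty$. By (S1), an exact operation also commutes with mapping cones and wedges of spectral functors.

\subsection{Derivatives}

\begin{definition}
Let $\partial_UX=[S_U,X]$ and $\tau_UX=[A_U,X]$. Let $\rho_X:X\to\tau_UX$ be the map induced by the projection $A_U\to J_0$.
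\end{definition}

By \eqref{eq:jets}, for $U=\R^{p,q}$ these are the functors $\ind_{0,0}^{p,q}X$ and $\tau_{p,q}X$ of \cite{Yav25}. Since $S_U$ is the mapping cone of $A_U\to J_0$, we have
\begin{equation}\label{eq:fibre}
\partial_UX\cong\hofibre(\rho_X:X\to\tau_UX).
\end{equation}

The next lemma is the equivariant form of \cite[Proposition 2.2]{Wei95}, and is also in \cite{Yav25}. We will need the formula in its proof.

\begin{lem}\label{lem:line}
For every line $L$ there are natural isomorphisms
\begin{align*}
\partial_{U\oplus L}X&\cong\hofibre(\partial_UX\to[J_L\wedge S_U,X]),\\
[J_L\wedge S_U,X](V)&\cong\Omega^{UL}\partial_UX(V\oplus L).
\end{align*}
\end{lem}

\begin{proof}
For $t\in[0,\infty]$, $e\in\LL(L,W)$ and $x\in S^{UW}$, the formula
\begin{equation}\label{eq:polar}
(t,e,x)\mapsto x+t\,\ell\otimes e(\ell)
\end{equation}
identifies the mapping cone of the projection $J_L\wedge S_U\to S_U$ with $S_{U\oplus L}$. This gives the first isomorphism. By \eqref{eq:shift}, $J_L\wedge S_U\cong J_L\cv(S^{UL}\wedge S_U)$. This gives the second, which evaluates a natural transformation on those pairs $(e,x)$ in which $e$ is the inclusion $L\subset L\oplus W$.
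\end{proof}

Adding one line at a time also gives a cell structure on $A_U$. It takes the place of the flag manifolds used in \cite{Wei98,Yav25}.

\begin{lem}\label{lem:cells}
The functor $A_U$ is finite, and its cells can be chosen to have types $(H,d,V)$ with $d<\dim(UV)^H$. Consequently $S_U$ is finite, and $\tau_U$ and $\partial_U$ are exact.
\end{lem}

\begin{proof}
We have $A_0=*$. Assume the claim for $U$, and let $L$ be a line. The unit sphere of a direct sum is a join, and $S(LW)\cong\LL(L,W)$. So $A_U(L\oplus-)$ and $A_{U\oplus L}$ are the double mapping cylinders of
\[
S(UL)_+\wedge J_0\leftarrow S(UL)_+\wedge A_U\to A_U
\qquad\text{and}\qquad
J_L\leftarrow J_L\wedge A_U\to A_U
\]
respectively. A double mapping cylinder has the cells of its two ends, together with those of its middle term raised by one dimension.

Choose a finite $\C$-CW structure on $S(UL)$. Its cells $\C/H\times D^d$ satisfy $d<\dim(UL)^H$. The first cylinder then shows that $A_U(L\oplus-)$ is finite, with cells of types $(H,d,V)$ satisfying
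\[
d<\dim(UL)^H+\dim(UV)^H.
\]
By \eqref{eq:shift}, $J_L\wedge A_U$ is finite, with cells of types $(H,d,V')$ where $V'=L\oplus V$ and $d<\dim(UV')^H$. Since $LV'$ contains the fixed line $LL$,
\[
d+1\leq\dim(UV')^H<\dim((U\oplus L)V')^H.
\]
Thus the cells coming from the middle of the second cylinder obey the bound for $U\oplus L$. So do the cells of $A_U$, and so does $J_L$, which is a single cell of type $(\C,0,L)$.
\end{proof}

\section{Equivariant polynomial functors}\label{sec:poly}

As in the underlying calculus, approximations are obtained by iterating $\tau_U$. We record their formal properties and one connectivity estimate.

\subsection{Polynomial approximation}

The following definitions are those of \cite{Yav25}, where the index $\R^{p,q}$ is written $(p,q)$. We use them for both kinds of functor.

\begin{definition}
Let
\[
T_UX=\hocolim(X\xrightarrow{\rho}\tau_UX\xrightarrow{\rho}\tau_U^2X\xrightarrow{\rho}\cdots).
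\]
Call $X$ \emph{strongly $U$-polynomial} if $\rho_X:X\to\tau_UX$ is an equivalence, and \emph{$U$-reduced} if $T_UX\simeq*$. Call $X$ \emph{$(p,q)$-homogeneous} if it is $\R^{p,q}$-reduced, and strongly $(\R^{p,q}\oplus L)$-polynomial for both lines $L$.
\end{definition}

By \eqref{eq:fibre}, a spectral functor $X$ is strongly $U$-polynomial if and only if $\partial_UX\simeq*$.

The homeomorphisms $S^{UV}\wedge S^{UW}\cong S^{U(V\oplus W)}$ make $S_U$ a commutative monoid for $\cv$. Examples of $S_U$-modules are $\JJ_U(V,-)\cong J_V\cv S_U$, every derivative $\partial_UX=[S_U,X]$, and the smash product of a space-valued module with a fixed space or spectrum.

\begin{lem}\label{lem:formal}
The following hold for both kinds of functor.
\begin{enumerate}
\item $T_U$ is exact, and commutes up to equivalence with every $\partial_{U'}$ and every $T_{U'}$.
\item If $X$ is strongly $U$-polynomial, then $X\to T_UX$ is an equivalence.
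\item Every $S_U$-module is $U$-reduced.
\end{enumerate}
\end{lem}

\begin{proof}
The operation $T_U$ is a sequential homotopy colimit of exact operations, so it is exact. For finite $K$, exactness of $[K,-]$ and \eqref{eq:swap} give an equivalence $T_U[K,X]\to[K,T_UX]$, natural in $K$. Taking $K=S_{U'}$ proves the claim about $\partial_{U'}$. Taking $K=A_{U'}^{\cv k}$ and passing to the homotopy colimit proves the claim about $T_{U'}$.

By \eqref{eq:swap}, the map $\tau_U^kX\to\tau_U^{k+1}X$ in the telescope is isomorphic to $\tau_U^k(\rho_X)$. This proves (2). If $X$ is a module, then the adjoint $X\to[S_U,X]$ of the action is a section of $\partial_UX\to X$. By \eqref{eq:fibre}, such a section is a null-homotopy of $\rho_X$. Every map in the telescope is therefore null-homotopic, which proves (3).
\end{proof}

\begin{cor}\label{cor:P}
If $X$ is an $\R^{p,q}$-reduced spectral functor, then $T_{p+1,q}T_{p,q+1}X$ is $(p,q)$-homogeneous.
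\end{cor}

\begin{proof}
For all $U$ and $Y$ we have $\partial_UT_UY\simeq T_U\partial_UY\simeq*$, because $\partial_UY$ is an $S_U$-module. By the commutation in Lemma \ref{lem:formal}(1), each of $\partial_{p+1,q}$, $\partial_{p,q+1}$ and $T_{p,q}$ therefore vanishes on $T_{p+1,q}T_{p,q+1}X$.
\end{proof}

\subsection{Connectivity}

\begin{definition}
A map $f$ of input functors is \emph{$U$-connected} if there is an integer $c$ such that $f(W)^H$ is $(\dim(UW)^H-c)$-connected for all $W$ and $H$. An input functor $K$ is \emph{$U$-connected} if $*\to K$ is.
\end{definition}

The following estimate is due to Weiss \cite[Lemma e.3]{Wei98} in the underlying calculus, and an equivariant version is given in \cite{Yav25}. Here it follows from the cell structure.

\begin{lem}\label{lem:conn}
If $f:E\to F$ is $U$-connected, then $T_Uf$ is an equivalence.
\end{lem}

\begin{proof}
Suppose that $f$ is $U$-connected with constant $c$. We show that $\tau_Uf$ is $U$-connected with constant $c-1$. The connectivity of each $(\tau_U^kf)(W)^H$ then tends to infinity with $k$, and the lemma follows.

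For $H'\leq\C$, the space $(\tau_UE)(W)^{H'}$ consists of the equivariant maps $(\C/H')_+\wedge A_U\to E(W\oplus-)$, and likewise for $F$. By Lemma \ref{lem:cells}, we may replace the source by a finite complex whose cells have types $(H,d,V)$ with $H\leq H'$ and $d<\dim(UV)^H$. We solve a lifting problem for $(\tau_Uf)(W)^{H'}$ against $S^{j-1}\subset D^j$ one cell at a time. A cell of type $(H,d,V)$ poses a lifting problem for $f(W\oplus V)^H$ against $S^{j+d-1}\subset D^{j+d}$. If $j\leq\dim(UW)^{H'}-c+1$, then
\[
j+d\leq\dim(UW)^H+\dim(UV)^H-c,
\]
so this problem has a solution.
\end{proof}

\section{Equivariant homogeneous functors}\label{sec:homog}

We now classify the homogeneous spectral functors, and then show that every homogeneous input functor comes from one. For the rest of the paper, fix $p,q\geq1$ and write
\[
R=\R^{p,q},\qquad O=O(p,q),\qquad\Gamma=O\rtimes\C,\qquad P=T_{p+1,q}T_{p,q+1},
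\]
where $\C$ acts on $O=\LL(R,R)$ by conjugation. \emph{Homogeneous} means $(p,q)$-homogeneous.

\subsection{Homogeneous spectral functors}

A \emph{spectrum with $O$-action} is a spectrum $\Theta$ on which $O$ acts in such a way that each level becomes a $\Gamma$-space. As in \cite{Yav25}, the homotopy theory is fine for $\C$ and coarse for $O$: equivalences are detected on the underlying $\C$-spectra or $\C$-spaces. Accordingly, $EO$ is the cofibrant replacement of a point for this homotopy theory. It is a $\C$-contractible $\Gamma$-CW complex with cells $\Gamma/H\times D^d$, where $H\leq\C$. Define a spectral functor
\[
X_\Theta(V)=(S^{RV}\wedge\Theta)_{hO}=EO_+\wedge_O(S^{RV}\wedge\Theta).
\]
We write its points, in each level, as $[z,v,\theta]$.

The derivatives of such functors are calculated in \cite[Example 5.7]{Wei95} and, equivariantly, in \cite{Yav25}. We use the same induction, applied to one explicit map. For a representation $U$, put
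\[
M_U(V)=(\LL(U,R)_+\wedge S^{RV}\wedge\Theta)_{hO},
\]
and define $\phi_U:M_U\to\partial_UX_\Theta$ by
\[
\phi_U[z,i,v,\theta](x)=[z,\,v+(i\otimes1)x,\,\theta]\in X_\Theta(V\oplus W),\qquad x\in S^{UW}.
\]

\begin{lem}\label{lem:calc}
The map $\phi_U$ is an equivalence for every $U$.
\end{lem}

\begin{proof}
The map $\phi_0$ is the identity. Assume that $\phi_U$ is an equivalence, and let $L$ be a line. Let $N$ be the $\Gamma$-vector bundle over $\LL(U,R)$ with fibre $\Hom(L,i(U)^\perp)$ at $i$. Its sphere bundle is $\LL(U\oplus L,R)$. The mapping cone of the restriction map $M_{U\oplus L}\to M_U$ is therefore
\[
Z(V)=(\Th(N)\wedge S^{RV}\wedge\Theta)_{hO},
\]
where $\Th(N)$ is the Thom space. There is a strictly commutative square
\[
\begin{tikzcd}
M_U\arrow[r]\arrow[d,"\phi_U"']&Z\arrow[d,"\psi"]\\
\partial_UX_\Theta\arrow[r]&{[J_L\wedge S_U,X_\Theta]}
\end{tikzcd}
\]
in which the top map is given by the zero section and
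\[
\psi[z,(i,y),v,\theta](e,x)=[z,\,v+(i\otimes1)x+y(\ell)\otimes e(\ell),\,\theta].
\]
The three summands are mutually orthogonal, so this formula extends over the points at infinity.

The assignment $(u,i,y)\mapsto(i,(i\otimes1)u+y(\ell)\otimes\ell)$ is a $\Gamma$-homeomorphism
\[
S^{UL}\wedge\Th(N)\cong\LL(U,R)_+\wedge S^{RL}.
\]
As $O$ acts trivially on $UL$, it induces $\Sigma^{UL}Z(V)\cong M_U(V\oplus L)$. Take $e$ to be the inclusion $L\subset L\oplus W$ in the formula for $\psi$. We find that, under the second isomorphism of Lemma \ref{lem:line}, $\psi$ is adjoint to
\[
\Sigma^{UL}Z(V)\cong M_U(V\oplus L)\xrightarrow{\phi_U}\partial_UX_\Theta(V\oplus L).
\]
So $\psi$ is an equivalence by (S2).

Taking horizontal homotopy fibres in the square, and using (S1) and Lemma \ref{lem:line}, we obtain equivalences
\[
M_{U\oplus L}\to\hofibre(M_U\to Z)\to\partial_{U\oplus L}X_\Theta.
\]
Write a point of $\LL(U\oplus L,R)$ as $(i,j)$. The first map sends $[z,(i,j),v,\theta]$ to the path $t\mapsto[z,(i,tj),v,\theta]$. The composite therefore sends it to
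\[
(t,e,x)\mapsto[z,\,v+(i\otimes1)x+t\,j(\ell)\otimes e(\ell),\,\theta].
\]
By \eqref{eq:polar}, this composite is $\phi_{U\oplus L}$.
\end{proof}

Since $\LL(R,R)=O$, the case $U=R$ is an equivalence
\begin{equation}\label{eq:unit}
\phi:EO_+\wedge S^{RV}\wedge\Theta\to\partial_RX_\Theta(V),\qquad\phi(z,v,\theta)(x)=[z,v+x,\theta].
\end{equation}
It is a map of $S_R$-modules. It is also $O$-equivariant, where $O$ acts diagonally on the source, and acts on any derivative $\partial_RX$ by $(gf)(x)=f(g^{-1}x)$.

\begin{prop}\label{prop:model}
The functor $X_\Theta$ is homogeneous, and $\Theta\mapsto X_\Theta$ preserves equivalences.
\end{prop}

\begin{proof}
The space $\LL(R\oplus L,R)$ is empty, so $\partial_{R\oplus L}X_\Theta\simeq*$ for both lines $L$, by Lemma \ref{lem:calc}. The skeleta of $EO$ filter $X_\Theta$, and the successive cofibres are wedges of the functors $(\C/H)_+\wedge S^d\wedge S_R\wedge\Theta$. These preserve equivalences in $\Theta$, and they are $R$-reduced because they are $S_R$-modules. Both properties pass to $X_\Theta$, by (S1) and the exactness of $T_R$.
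\end{proof}

The last step of the next proof is the equivariant form of \cite[Lemma 2.2]{BKT25}.

\begin{thm}\label{thm:stable}
Let $X$ be a homogeneous spectral functor, and let $\Theta=\partial_RX(0)=\Nat(S_R,X)$. Then the evaluation map
\[
\epsilon:X_\Theta\to X,\qquad[z,v,f]\mapsto f(v),
\]
is an equivalence.
\end{thm}

\begin{proof}
The homotopy fibre $Y$ of $\epsilon$ is homogeneous, by Proposition \ref{prop:model} and exactness. The composite
\[
EO_+\wedge\Theta\xrightarrow{\ \phi\ }\partial_RX_\Theta(0)\xrightarrow{\partial_R\epsilon}\partial_RX(0)=\Theta
\]
is the projection, which is an equivalence. Since $\phi$ is also an equivalence, $\partial_RY(0)\simeq*$.

For each line $L$ we have $\partial_{R\oplus L}Y\simeq*$, so Lemma \ref{lem:line} gives
\[
\partial_RY(V)\simeq\Omega^{RL}\partial_RY(V\oplus L).
\]
By (S2) and induction on $\dim V$, it follows that $\partial_RY\simeq*$. Thus $Y$ is strongly $R$-polynomial as well as $R$-reduced, and $Y\simeq T_RY\simeq*$.
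\end{proof}

\subsection{Delooping}

The next lemma is a partial converse to Lemma \ref{lem:conn}. It lets us apply connectivity arguments to an arbitrary reduced functor.

\begin{lem}\label{lem:factor}
Let $F$ be an $R$-reduced input functor. Every map $K\to F$ with $K$ finite factors through a finite, $R$-connected functor $K'$ such that $\Sigma^\infty K'$ is $R$-reduced.
\end{lem}

\begin{proof}
Put $K_j=A_R^{\cv j}\cv K$, and let $K'_j$ be the mapping cone of the projection $K_j\to K$. These functors are finite. By adjunction and the finiteness of $K$,
\[
\colim_j\pi_0\Nat(K_j,F)^{\C}\cong\pi_0\Nat(K,T_RF)^{\C}=*.
\]
Hence $K_k\to K\to F$ is null-homotopic for some $k$, and the given map extends over $K'=K'_k$.

Each of the two required properties, that a functor be $R$-connected and that its suspension spectrum be $R$-reduced, passes from the outer terms of a homotopy cofibre sequence to the middle term. We have $K'_0\simeq*$. The mapping cone of $K_{j+1}\to K_j$ is $S_R\cv K_j$, so there are homotopy cofibre sequences
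\[
S_R\cv K_j\to K'_{j+1}\to K'_j.
\]
By \eqref{eq:jets}, the cells of $K_j$ give $S_R\cv K_j$, up to homotopy equivalence, a finite filtration with cofibres
\[
(\C/H)_+\wedge S^d\wedge\JJ_R(V,-).
\]
It suffices to check both properties for these cofibres. Their suspension spectra are $S_R$-modules, so are $R$-reduced. They are $R$-connected because, for each $H'\leq\C$, the space $\JJ_R(V,W)^{H'}$ is the Thom space of a bundle over $\LL(V,W)^{H'}$ whose fibres have dimension $\dim(RW)^{H'}-\dim(RV)^{H'}$.
\end{proof}

\begin{thm}\label{thm:deloop}
Let $F$ be a homogeneous input functor. Then $X=P\Sigma^\infty F^c$ is a homogeneous spectral functor, and there is a natural zig-zag of equivalences $F\simeq\Omega^\infty X$.
\end{thm}

\begin{proof}
First let $K'$ be any finite $R$-connected functor. Put $U=\R^{p,q+1}$. For $W=\R^{a,b}$ we have $\dim RW=(p+q)(a+b)$ and $\dim(RW)^{\C}=pa+qb$. Since $p,q\geq1$,
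\begin{align*}
\dim UW&=(p+q+1)(a+b)\leq2\dim RW,\\
\dim(UW)^{\C}&=pa+(q+1)b\leq\min\{2\dim(RW)^{\C},\ \dim RW\}.
\end{align*}
The values of $K'$ have the homotopy type of $\C$-CW complexes, so (S3) shows that $K'\to QK'$ is $U$-connected. By Lemma \ref{lem:conn}, this map becomes an equivalence after applying $T_{p,q+1}$. Hence $PK'\to PQK'$ is an equivalence.

Now $F^c$ is the filtered homotopy colimit of its finite subcomplexes $K$, and the operations $P$, $T_R$, $Q$ and $\Sigma^\infty$ commute with this colimit. Each inclusion $K\subset F^c$ factors through a functor $K'$ as in Lemma \ref{lem:factor}. This has two consequences.

First, any element of $\pi_*^H(T_R\Sigma^\infty F^c(V))$ comes from some $K$, and therefore from $\pi_*^H(T_R\Sigma^\infty K'(V))=0$. So $\Sigma^\infty F^c$ is $R$-reduced, and $X$ is homogeneous by Corollary \ref{cor:P}.

Second, any lifting problem for $PF^c(V)^H\to PQF^c(V)^H$ against $S^{j-1}\subset D^j$ comes, up to homotopy, from some $K$. It therefore comes from a lifting problem for the weak equivalence $PK'(V)^H\to PQK'(V)^H$, where it has a solution. So $PF^c\to PQF^c$ is an equivalence.

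By Lemma \ref{lem:formal}(2) and the exactness of $P$, we conclude that
\[
F\xleftarrow{\ \simeq\ }F^c\xrightarrow{\ \simeq\ }PF^c\xrightarrow{\ \simeq\ }P\Omega^\infty\Sigma^\infty F^c\simeq\Omega^\infty X.\qedhere
\]
\end{proof}

\section{The equivariant classification theorem}\label{sec:class}

Theorems \ref{thm:stable} and \ref{thm:deloop} show that every homogeneous input functor $F$ has the form $\Omega^\infty X_\Theta$. It remains to identify $\Theta$ with the spectrum $\Theta_F^{p,q}$ of \cite{Yav25}. This is a change of indexing, of the kind made in \cite[Section 8]{BO13}.

\subsection{The derivative spectrum}

We recall the definition. The intermediate category of \cite{Yav25} can be described as the category of space-valued $S_R$-modules $M$ with a compatible $O$-action. Compatibility means that the maps $S^{RW}\wedge M(V)\to M(V\oplus W)$ are $\Gamma$-equivariant. We call these \emph{equivariant modules}. One example is $\partial_RF$, for any input functor $F$. Another is
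\[
\alpha^*\Theta:V\mapsto\Theta(RV),
\]
for a spectrum $\Theta$ with $O$-action, where $O$ acts on both $\Theta$ and $RV$. The functor $\alpha^*$ has a left adjoint $\alpha_!$. By the Yoneda lemma,
\[
\alpha_!(B\wedge\JJ_R(V,-))\cong B\wedge\JJ_{\R}(RV,-)
\]
for every pointed $\Gamma$-space $B$.

Let $M^c\to M$ be a natural objectwise equivalence from an equivariant module built out of cells $(\Gamma/H\times D^d)_+\wedge\JJ_R(V,-)$, and put $\mathbb{L}\alpha_!M=\alpha_!M^c$. For homogeneous $F$, the derivative spectrum is
\[
\Theta_F^{p,q}=\mathbb{L}\alpha_!\,\partial_RF.
\]

\begin{lem}\label{lem:alpha}
The functor $\mathbb{L}\alpha_!$ preserves equivalences, and the counit $\mathbb{L}\alpha_!\alpha^*\Theta\to\Theta$ is an equivalence for every $\Theta$.
\end{lem}

\begin{proof}
Let $W$ run through the representations $\R^{k,k}$. The spaces $M(W)$ form a $\C$-prespectrum indexed on the representations $RW$, which exhaust a complete universe. Write $\pi_*^HM$ for its homotopy groups, so that $\pi_*^H\alpha^*\Theta=\pi_*^H\Theta$. By naturality and the triangle identity, both claims follow if the unit $M\to\alpha^*\alpha_!M$ is a $\pi_*^H$-isomorphism whenever $M$ is built out of cells.

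Both $\alpha_!$ and $\alpha^*$ preserve colimits and smash products with spaces. By induction over the cells, we may therefore take $M=B\wedge\JJ_R(V,-)$ with $B=(\Gamma/H)_+\wedge S^d$. We may also smash with $S^{RV}$, which is stably invertible. The unit then becomes
\[
B\wedge\LL(V,W)_+\wedge S^{RW}\to B\wedge\LL(RV,RW)_+\wedge S^{RW}.
\]
The connectivities of these two Stiefel manifolds, and of their fixed points, tend to infinity with $k$. So projection to $B\wedge S^{RW}$ identifies the homotopy groups of both sides, compatibly, with $\pi_*^H\Sigma^\infty B$.
\end{proof}

\begin{prop}\label{prop:recover}
Let $\Theta$ be a spectrum with $O$-action. Then $F=\Omega^\infty X_\Theta$ is homogeneous, and there is a natural zig-zag of equivalences $\Theta_F^{p,q}\simeq\Theta$.
\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{prop:model}, since $\Omega^\infty$ commutes with $\tau_U$ and $T_U$. Define a spectrum with $O$-action by $\Theta'(U)=\Omega^\infty(EO_+\wedge S^U\wedge\Theta)$. Then \eqref{eq:unit} gives equivalences of equivariant modules
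\[
\alpha^*\Theta'\to\Omega^\infty\partial_RX_\Theta\to\partial_RF.
\]
So $\Theta_F^{p,q}\simeq\Theta'$ by Lemma \ref{lem:alpha}. Finally, the $O$-equivariant maps
\[
\Theta'(U)\to\Omega^\infty\bigl(\Theta(U\oplus-)\bigr)\leftarrow\Theta(U)
\]
define equivalences of spectra, by (S2). Indeed, the first is an equivalence for each $U$, and the second is the homotopy colimit of the equivalences $\Theta\to\Omega^W\Theta(-\oplus W)$ for $W=\R^{k,k}$.
\end{proof}

\subsection{Proof of the classification}

\begin{thm}\label{thm:main}
Let $p,q\geq1$. For every spectrum $\Theta$ with $O(p,q)$-action, the input functor
\[
\Omega^\infty X_\Theta:V\mapsto\Omega^\infty[(S^{(p,q)V}\wedge\Theta)_{hO(p,q)}]
\]
is $(p,q)$-homogeneous. Every $(p,q)$-homogeneous input functor $F$ is connected by a natural zig-zag of objectwise weak equivalences to
\[
V\mapsto\Omega^\infty[(S^{(p,q)V}\wedge\Theta_F^{p,q})_{hO(p,q)}].
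\]
The functors $\Theta\mapsto\Omega^\infty X_\Theta$ and $F\mapsto\Theta_F^{p,q}$ induce inverse equivalences of homotopy categories.
\end{thm}

\begin{proof}
The first statement is part of Proposition \ref{prop:recover}. Let $F$ be homogeneous, and put $\Theta=\Nat(S_R,P\Sigma^\infty F^c)$. Theorems \ref{thm:deloop} and \ref{thm:stable} give natural zig-zags
\[
F\simeq\Omega^\infty P\Sigma^\infty F^c\simeq\Omega^\infty X_\Theta.
\]
Both functors in the last statement preserve equivalences, by Proposition \ref{prop:model} and Lemma \ref{lem:alpha}. Proposition \ref{prop:recover} therefore gives a natural zig-zag $\Theta_F^{p,q}\simeq\Theta$, and the second statement follows. The second statement and Proposition \ref{prop:recover} together say that both composites of the two functors are naturally equivalent to the identity.
\end{proof}

\end{document}
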